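\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}

\title{Thue Inequalities up to the Critical Power of the Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an integral binary form of degree $n\geq 3$ and discriminant $D\neq 0$, with $r$ real and $2q$ non-real roots. We show that the number of primitive solutions of $0<|F(x,y)|\leq m$, for $m\leq |D|^{\gamma}$, is bounded in terms of $n$ and $\gamma$ if and only if $\gamma<\frac{1}{2(n-1)}$. For $\gamma=\frac{1}{2(n-1)}-\epsilon$ the largest possible number of solutions is
$q+r\frac{\log(1/\epsilon)}{\log(n-1)}+O(r+1)$,
and we determine it to within $2r+O(1)$. We also give an upper bound valid for every $m$.
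\end{abstract}
\maketitle

\section{Introduction and statements of the results}

Let $F(x,y)\in\mathbb{Z}[x,y]$ be a binary form of degree $n\geq 3$ and discriminant $D\neq 0$, not necessarily irreducible. Suppose that $r$ of its roots in $\mathbb{P}^1(\mathbb{C})$ are real and $2q$ are not. For a positive integer $m$ we consider the Thue inequality
\begin{equation}\label{thue}
0<|F(x,y)|\leq m.
\end{equation}

\textbf{Definition.} An integer solution of \eqref{thue} is \emph{primitive} if its coordinates are coprime. We write $N(F,m)$ for the number of primitive solutions, counted up to sign.

How large may $m$ be, compared with $|D|$, if $N(F,m)$ is to have a bound independent of $m$ and of the coefficients of $F$? Building on the work of Bombieri and Schmidt \cite{BS}, Evertse and Gy\H{o}ry \cite{EG} and Gy\H{o}ry \cite{Gy} showed that a small power of $|D|$ is allowed. Akhtari \cite[Theorem 1.1]{Ak} proved that if $F$ is irreducible, $0<\epsilon<\frac{1}{4(n-1)}$ and
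\begin{equation}\label{akrange}
m\leq \frac{|D|^{\frac{1}{4(n-1)}-\epsilon}}{(3.5)^{n/2}\,n^{\frac{n}{4(n-1)}}},
\end{equation}
then
\begin{equation}\label{akbound}
N(F,m)\leq \frac{n-q}{2(n-1)\epsilon}+
\begin{cases}7n-12q&\text{if } n\geq 5,\\ 9n-16q&\text{if } n=3,4.\end{cases}
\end{equation}
Our first theorem doubles the exponent of $|D|$ and replaces $1/\epsilon$ by its logarithm.

\begin{thm}\label{main}
Let $0<\epsilon<\frac{1}{2(n-1)}$, and let $m$ be an integer with
\begin{equation}\label{range}
0<m\leq e^{-n}|D|^{\frac{1}{2(n-1)}-\epsilon}.
\end{equation}
Put $B_n=\min\left(50(n-2),\,10^4\right)$. Then
\[
N(F,m)\leq r\,\frac{\log(B_n/\epsilon)}{\log(n-1)}+q+6-\frac{6}{n}+
\begin{cases}r&\text{if } n\geq 5,\\ 2r&\text{if } n=3,4.\end{cases}
\]
\end{thm}

Whenever \eqref{akrange} holds, Theorem \ref{main} gives a smaller bound than \eqref{akbound}, for every $n$, $q$ and $\epsilon$. This is checked in Section \ref{proofs}.

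The next theorem places no restriction on $m$. Throughout, $z^+=\max(z,0)$, $\log^+z=(\log z)^+$, and
\[
\Delta=|D|^{\frac{1}{2(n-1)}},\qquad
\mu=\left(\frac{m}{\Delta}\right)^{2/n},\qquad
\Theta=1+\frac{\log m}{n+\log^+(\Delta/m)}.
\]
Implied constants are absolute unless we say otherwise.

\begin{thm}\label{general}
For all integers $m\geq 1$ and $K\geq 1$,
\[
N(F,m)\leq q+(K+1)r+O\left(1+\mu+\frac{r\,\Theta}{(n-1)^K}\right).
\]
In particular,
\begin{equation}\label{allm}
N(F,m)\leq q+3r+r\,\frac{\log\Theta}{\log(n-1)}+O\left(1+\frac{m^{2/n}}{|D|^{\frac{1}{n(n-1)}}}\right).
\end{equation}
\end{thm}

The form $x^n-2y^n$ shows that the last term of \eqref{allm} has the right order for large $m$. The following theorem shows that the term $q$ and the logarithmic term are needed too, with the coefficients that we have given them.

\begin{thm}\label{lower}
Fix $r,q\geq 0$ with $n=r+2q\geq 3$.
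\begin{enumerate}
\item[(i)] Let $0<\epsilon<\frac{1}{2(n-1)}$, and let $K\geq 0$ be an integer such that $K=0$ or $11r(n-1)^K\epsilon\leq 1$. There are irreducible forms $F$ of signature $(r,q)$ with $|D|$ arbitrarily large, and integers $m$ satisfying \eqref{range}, such that
\[
N(F,m)\geq q+(K+1)r.
\]
\item[(ii)] Let $r\geq 1$ and $c>0$. There are irreducible forms $F$ of signature $(r,q)$ with $|D|$ arbitrarily large, and integers $m\leq c\Delta$, such that
\[
N(F,m)\geq r\,\frac{\log\log|D|}{\log(n-1)}-O_{n,c}(1).
\]
\end{enumerate}
\end{thm}

By \eqref{allm}, the main term in (ii) is best possible. We can now answer the question above.

\begin{cor}\label{exponent}
Fix $n\geq 3$ and $\gamma>0$. The numbers $N(F,m)$, with $F$ of degree $n$ and $m\leq|D|^\gamma$, are bounded if and only if $\gamma<\frac{1}{2(n-1)}$.
\end{cor}

\begin{cor}\label{maximum}
Let $0<\epsilon<\frac{1}{2(n-1)}$, and let $\mathcal{N}$ be the maximum of $N(F,m)$ over all forms of signature $(r,q)$ and all $m\leq|D|^{\frac{1}{2(n-1)}-\epsilon}$. If $r=0$ then $\mathcal{N}=q+O(1)$. If $r\geq 1$, let $K_0$ be the largest integer $K\geq 1$ with $11r(n-1)^K\epsilon\leq 1$, and let $K_0=0$ if there is none. Then
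\[
q+(K_0+1)r\leq\mathcal{N}\leq q+(K_0+3)r+O(1),
\]
so that $\mathcal{N}=q+r\frac{\log(1/\epsilon)}{\log(n-1)}+O(r)$. If moreover $K_0\geq 1$ and $(n-1)^{K_0+1}\epsilon\geq r$, then $\mathcal{N}=q+(K_0+1)r+O(1)$.
\end{cor}

The last case occurs for infinitely many intervals of $\epsilon$ when $11r^2<n-1$. In general we have not been able to close the gap of $2r+O(1)$, and the exact value of $\mathcal{N}$ remains open.

We mention the closest other results. Bengoechea \cite{Ben} gave bounds independent of $m$ for $m<|D|^{\frac{2}{5(n-1)}}$. For cubic forms of positive discriminant, Akhtari \cite{AkC} reached the exponent $1/4$ with a bound of order $\log(1/\epsilon)$, and Saradha and Sharma \cite{SS} refined her result. The additive constant in \cite{AkC} is smaller than ours. The coefficient of $\log(1/\epsilon)$ proved there is $3/\log 2$, which is optimal by Theorem \ref{lower}. (The factor $3$ is missing from the statement of Theorem 1.1 in the arXiv version of \cite{AkC}.) Bounds for unrestricted $m$ involving $\log\log m$ go back to Thunder \cite{Thun}.

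For $m=1$ and irreducible $F$ of large discriminant, Chudnovsky \cite{Ch} has recently proved the bound $q+2$ when $r=0$. Assuming an $abc$ inequality for number fields, he also obtains $2r+q+2$ when $n\geq 23$. Theorem \ref{general} with $K=1$ gives, unconditionally,
\[
N(F,m)\leq 2r+q+O(1/\theta)\qquad\text{for all } m\leq\Delta^{1-\theta},\quad 0<\theta\leq 1.
\]

Section \ref{prelim} fixes notation and divides the solutions into small, medium and large ones. Small solutions are counted by area in Section \ref{small}. In Section \ref{medium} we count the medium solutions. We use the telescoping argument of \cite{BS}, but measure each step with a piecewise linear logarithm. This produces $\log(1/\epsilon)$ with the correct coefficient, however the roots are clustered. Sections \ref{aux} and \ref{large} show that, for $n\geq 5$, each real root has at most one large solution. The main tool for large $n$ is a form of Dyson's lemma whose error term does not involve the ratio of the two degrees. The upper bounds are assembled in Section \ref{proofs}, and Theorem \ref{lower} is proved in Section \ref{examples}.

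\section{Preliminaries and Notation}\label{prelim}

\subsection{Heights and equivalent forms}

We write $|\cdot|$ for the Euclidean norm on $\mathbb{C}^2$. The chordal metric on $\mathbb{P}^1(\mathbb{C})$ is
\[
\delta(\mathbf{x},\mathbf{y})=\frac{|\det(\mathbf{x},\mathbf{y})|}{|\mathbf{x}|\,|\mathbf{y}|}\leq 1.
\]
Factor $F=L_1\cdots L_n$ with $L_i(\mathbf{x})=\det(\mathbf{x},\mathbf{a}_i)$, and let $\alpha_i\in\mathbb{P}^1(\mathbb{C})$ be the root represented by $\mathbf{a}_i$. Put $H=H(F)=\prod_i|\mathbf{a}_i|$. This is at least the Mahler measure of $F$, so only finitely many integral forms of degree $n$ have $H$ below a given bound. The numbers $N(F,m)$, $|D|$, $r$ and $q$ are invariant under $GL_2(\mathbb{Z})$. In proving the upper bounds we therefore assume that $H(F)$ is minimal in the $GL_2(\mathbb{Z})$-orbit of $F$.

Let $\sigma_{ij}=-\log\delta(\alpha_i,\alpha_j)\geq 0$, $s_j=\sum_{i\neq j}\sigma_{ij}$ and $S=\sum_{i<j}\sigma_{ij}$. Since $|D|=\prod_{i<j}|\det(\mathbf{a}_i,\mathbf{a}_j)|^2$, we have
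\begin{equation}\label{S}
S=(n-1)\log(H/\Delta),\qquad \sum_j s_j=2S,\qquad 0\leq s_j\leq S.
\end{equation}
In particular $H\geq\Delta\geq 1$. We set
\[
w_0=\log(H/m)-n,\qquad h=\max(n,\log H)+\log^+(e^nm/\Delta).
\]
Then
\begin{equation}\label{Sh}
S-w_0=(n-2)\log(H/\Delta)+\log(e^nm/\Delta)\leq(n-2)h.
\end{equation}

\subsection{Solutions as approximations to the roots}

From now on, a solution is a primitive solution of \eqref{thue}, and we keep one from each pair $\pm P$. For a solution $P$ define
\[
t=\log|P|,\qquad u_i=-\log\bigl(2\delta(P,\alpha_i)\bigr),\qquad \ell_i=(u_i-2t)^+,\qquad \Lambda=\sum_{i=1}^n\ell_i.
\]
We write $t(P)$, $\ell_i(P)$ and so on when necessary. Complex conjugate roots have the same $u_i$ and the same $s_i$. We also need the increasing linear functions
\[
v_j(z)=(n-2)z+w_0-s_j.
\]

\textbf{Definition.} The solution $P$ is \emph{related} to $\alpha_j$ if $u_j=\max_i u_i$.

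The next three lemmata are projective versions of arguments of Lewis and Mahler \cite{LM} and of Bombieri and Schmidt \cite{BS}. For $m=1$, closely related versions, involving analogues of $s_j$ and $S$, appear in \cite{Ch}.

\begin{lemma}\label{LM}
Let $P$ be a solution with $\ell_j>0$. Then
\begin{equation}\label{v}
v_j(t)\leq\Lambda,\qquad v_j(t+\ell_j)\leq(n-1)\max_i\ell_i.
\end{equation}
If $P$ is also related to $\alpha_j$, then
\begin{equation}\label{rel}
(n-2)(t-h)\leq v_j(t)\leq\ell_j\leq(n-2)t+h.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{value}
1\leq|F(P)|=H|P|^n\prod_i\delta(P,\alpha_i)\leq m,
\end{equation}
so $\sum_iu_i\geq nt+w_0$. The triangle inequality gives $\min(u_i,u_j)\leq\sigma_{ij}$ for $i\neq j$. Hence
$\sum_iu_i\leq u_j+s_j+\sum_{i\neq j}(u_i-u_j)^+$.
As $\ell_j>0$, we have $u_j=2t+\ell_j$ and $(u_i-u_j)^+=(\ell_i-\ell_j)^+$. Therefore
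\[
v_j(t)\leq\ell_j+\sum_{i\neq j}(\ell_i-\ell_j)^+.
\]
This implies \eqref{v} and the middle inequality of \eqref{rel}. The first inequality of \eqref{rel} follows from \eqref{S} and \eqref{Sh}. The last holds because \eqref{value} gives $u_j\leq nt+\log H$.
\end{proof}

\begin{lemma}\label{gap}
Let $P$ and $Q$ be distinct solutions with $|P|\leq|Q|$, $\ell_j(P)>0$ and $\ell_j(Q)>0$. Then $t(Q)>t(P)+\ell_j(P)$.
\end{lemma}

\begin{proof}
Since $|Q|^2\delta(Q,\alpha_j)<1/2$,
\[
1\leq|\det(P,Q)|\leq|P||Q|\bigl(\delta(P,\alpha_j)+\delta(Q,\alpha_j)\bigr)<|P||Q|\,\delta(P,\alpha_j)+\tfrac12.
\]
Thus $t(P)+t(Q)>u_j(P)=2t(P)+\ell_j(P)$.
\end{proof}

For $P=(x,y)$ put $P^*=(-y,x)/|P|^2$. Then $P^*$ is orthogonal to $P$, $\det(P,P^*)=1$, and
\begin{equation}\label{star}
\frac{|L_i(P^*)|}{|L_i(P)|}\leq\frac{1}{|P|^2\delta(P,\alpha_i)}\leq 2e^{\ell_i}.
\end{equation}

\begin{lemma}\label{BS}
Every solution has $\Lambda\geq w_0$.
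\end{lemma}

\begin{proof}
Since $P$ is primitive, $P'=P^*+\xi P$ lies in $\mathbb{Z}^2$ for some real $\xi$ with $|\xi|\leq 1/2$. The form $F(xP+yP')$ is in the orbit of $F$. By minimality, \eqref{star} and the inequality $29/4<e^2$,
\[
H\leq|F(P)|\prod_i\left(1+\left(2e^{\ell_i}+\tfrac12\right)^2\right)^{1/2}\leq m\,e^{n+\Lambda}.\qedhere
\]
\end{proof}

\subsection{The three classes of solutions}

Let
\[
X=2B_nh,
\]
and let $w$ be a positive number with $w_0\leq w\leq X$. We will take $w=w_0$ for Theorem \ref{main} and $w=\max(w_0,n)$ for Theorem \ref{general}.

\textbf{Definition.} A solution is \emph{small} if $\Lambda<w$. It is \emph{large} if it is related to a real root $\alpha_j$ with $\ell_j>X$. All other solutions are \emph{medium}.

\section{Small Solutions}\label{small}

By Lemma \ref{BS} there are no small solutions when $w=w_0$. For $w=n$ we use a theorem of Bean \cite{Bean}: if $n\geq 3$ and $D\neq 0$, the region $|F(x,y)|\leq 1$ in $\mathbb{R}^2$ has area less than $16\,|D|^{-\frac{1}{n(n-1)}}$.

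\begin{lemma}\label{smallcount}
At most $1280\mu$ solutions have $\Lambda<n$.
\end{lemma}

\begin{proof}
To such a solution $P$ attach the rectangle
\[
\mathcal{R}_P=\left\{\lambda P+\xi P^*:\ \tfrac12\leq\lambda\leq 1,\ |\xi|\leq\tfrac15\right\},
\]
of area $1/5$. If $\mathbf{z}\in\mathcal{R}_P\cap\mathcal{R}_Q$, then $|P|,|Q|\leq 2|\mathbf{z}|$, and the identity
\[
\det(P,Q)\,\mathbf{z}=\det(\mathbf{z},Q)P+\det(P,\mathbf{z})Q
\]
gives $|\det(P,Q)|\leq 4/5$. So the rectangles are disjoint. By \eqref{star}, we have $|L_i|\leq 1.4\,e^{\ell_i}|L_i(P)|$ on $\mathcal{R}_P$. Hence all the rectangles lie in the region $|F|\leq 4^nm$, whose area is less than $256\mu$.
\end{proof}

\section{Medium size solutions}\label{medium}

For $\beta>1$, let $\phi_\beta:\mathbb{R}\to\mathbb{R}$ be the function that satisfies $\phi_\beta(\beta^k)=k$ for $k=0,1,2,\ldots$ and is linear on $(-\infty,\beta]$ and on each interval $[\beta^k,\beta^{k+1}]$. It is increasing and concave, and $\phi_\beta(\beta z)=\phi_\beta(z)+1$ for $z\geq 1$. By the concavity of the logarithm and of $\phi_\beta$,
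\begin{align}
\phi_\beta(z)&\leq\frac{\log z}{\log\beta}&&(z\geq 1),\label{philog}\\
\phi_\beta(z)&\leq k+\frac{z-\beta^k}{(\beta-1)\beta^k}&&(z\in\mathbb{R},\ k=0,1,2,\ldots).\label{philin}
\end{align}
Moreover, for $\lambda\geq 0$ and $Z\geq\max(z,1)$,
\begin{equation}\label{step}
\phi_\beta\bigl(z+(\beta-1)\lambda\bigr)-\phi_\beta(z)\geq\min(1,\lambda/Z).
\end{equation}
Indeed, the left side is an increasing concave function of $\lambda$, equal to $0$ at $\lambda=0$ and to $1$ at $\lambda=\max(z,1)$.

\begin{prop}\label{mediumcount}
The number of medium solutions is at most
\[
q+r+r\,\phi_{n-1}\left(\frac{X}{w}\right)+\frac{6S}{nw}+\frac{3(w-w_0)}{w}.
\]
\end{prop}

\begin{proof}
Let $J$ consist of the indices of the real roots and of one root from each conjugate pair. For $j\in J$ put $\nu_j=1$ if $\alpha_j$ is real and $\nu_j=2$ otherwise, so that $\Lambda=\sum_{j\in J}\nu_j\ell_j$. Put
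\[
\beta_j=1+\frac{n-2}{\nu_j},\qquad \psi_j(z)=\phi_{\beta_j}\left(\frac{v_j(z)}{w}\right).
\]
If a solution $P$ has $\ell_j>0$, we call $[t,t+\ell_j]$ its \emph{$j$-interval}, and we give this interval the \emph{weight} $\psi_j(t+\ell_j)-\psi_j(t)$. Note that
$v_j(t+\ell_j)=v_j(t)+(\beta_j-1)\nu_j\ell_j$.

For each medium solution $P$ we select intervals of total weight at least $1$. If $\max_i\ell_i\leq X$, we select all its intervals. By \eqref{v} we may take $Z=\Lambda/w$ in \eqref{step}. So the $j$-interval has weight at least $\nu_j\ell_j/\Lambda$, and these numbers add up to $1$. If $\max_i\ell_i>X$, then $P$ is related to a non-real root $\alpha_j$ with $j\in J$, and we select its $j$-interval only. By \eqref{rel} we may take $Z=\ell_j/w$ in \eqref{step}, so this interval has weight at least $1$.

It remains to bound the total weight of the selected $j$-intervals for each $j$. By Lemma \ref{gap} they are disjoint subsets of $[0,\infty)$. Put $y_j=(s_j+w-w_0)/w\geq 0$. Then $v_j(0)/w=1-y_j$, and so
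\[
\psi_j(0)=-\frac{\nu_jy_j}{n-2}.
\]

Let $\alpha_j$ be real. By \eqref{v}, we have $v_j\leq(n-1)X$ on every selected $j$-interval. Their total weight is therefore at most
\[
\phi_{n-1}\left(\frac{(n-1)X}{w}\right)+\frac{y_j}{n-2}\leq 1+\phi_{n-1}\left(\frac{X}{w}\right)+\frac{3y_j}{n}.
\]

Let $\alpha_j$ be non-real, with conjugate $\alpha_i$. Every $j$-interval satisfies
\[
t+\ell_j\leq u_j=\min(u_i,u_j)\leq\sigma_{ij}\leq wy_j,
\]
so $v_j/w\leq 1+(n-3)y_j$ on it. By \eqref{philin} with $\beta=n/2$ and $k=1$, the total weight is at most
\[
1+\frac{4(n-3)y_j}{n(n-2)}+\frac{2y_j}{n-2}=1+\frac{6y_j}{n}.
\]

We add these bounds over $j\in J$. By \eqref{S}, $\sum_{j\in J}\nu_jy_j=(2S+n(w-w_0))/w$, and the proposition follows.
\end{proof}

\section{Auxiliary polynomials and Dyson's lemma}\label{aux}

Let $G(\mathbf{x},\mathbf{y})$ be a non-zero bihomogeneous polynomial of bidegree $(d,d')$ in two pairs of variables. We write $\|G\|$ for the largest absolute value of a coefficient. Given vectors with $\det(\mathbf{a},\mathbf{b})=\det(\mathbf{a}',\mathbf{b}')=1$, expand
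\begin{equation}\label{expand}
G(\mathbf{a}+\xi\mathbf{b},\,\mathbf{a}'+\zeta\mathbf{b}')=\sum_{i,j}c_{ij}\xi^i\zeta^j.
\end{equation}
Fix an integer $\rho\geq 2$. The \emph{index} of $G$ at $(\mathbf{a},\mathbf{a}')$ is the least value of $i+\rho j$ with $c_{ij}\neq 0$.

Say that $(i',j')$ is \emph{below} $(i,j)$ if $i'\leq i$, $j'\leq j$ and the two pairs differ. A different choice of $\mathbf{b},\mathbf{b}'$ adds to $c_{ij}$ a linear combination, with coefficients independent of $G$, of the $c_{i'j'}$ below it. Replacing $(\mathbf{a},\mathbf{b})$ by $(\lambda\mathbf{a},\lambda^{-1}\mathbf{b})$ multiplies $c_{ij}$ by $\lambda^{d-2i}$, and similarly for the second pair. So the index depends only on the point of $\mathbb{P}^1\times\mathbb{P}^1$. The index of a product is the sum of the indices.

\subsection{Construction and evaluation}

The two lemmata here are the usual first steps of the Thue--Siegel method, with the constants that we need.

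\begin{lemma}\label{siegel}
Let $I$ be the set of pairs of integers $i,j\geq 0$ with $i+\rho j<k$. Suppose that $(d+1)(d'+1)>n|I|$. Then there is a non-zero $G$ of bidegree $(d,d')$, with integer coefficients and with index at least $k$ at each $(\alpha_l,\alpha_l)$, such that
\[
\log\|G\|\leq h\,\frac{\sum_{(i,j)\in I}\bigl((d+d'-2i-2j)^++0.35(d+d')\bigr)}{(d+1)(d'+1)-n|I|}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb{K}$ be the splitting field of $F$, and take $\mathbf{a}_l\in\mathbb{K}^2$. For a non-zero vector $\mathbf{z}$ over $\mathbb{K}$ put
\[
\hgt(\mathbf{z})=\sum_v\frac{[\mathbb{K}_v:\mathbb{Q}_v]}{[\mathbb{K}:\mathbb{Q}]}\log|\mathbf{z}|_v\geq 0.
\]
Here the absolute values extend the usual ones on $\mathbb{Q}$, and we use the Euclidean norm at infinite places and the maximum norm at finite places. By Gauss's lemma, $\sum_l\hgt(\mathbf{a}_l)\leq\log H\leq h$.

We use Siegel's lemma in the form due to Bombieri and Vaaler \cite{BV}. Let $V\neq 0$ be a subspace defined over $\mathbb{Q}$, cut out by independent linear forms with exterior product $\Omega$. Then $V$ contains a non-zero integer vector of maximum norm at most $\exp(\hgt(\Omega)/\dim V)$.

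Our conditions are the vanishing of $n|I|$ linear forms $c_{ij}^{(l)}$ in the coefficients of $G$, given by \eqref{expand} with $\mathbf{a}=\mathbf{a}'=\mathbf{a}_l$ and $\mathbf{b}=\mathbf{b}'=\mathbf{b}_l$. Their common kernel $V$ is Galois stable, hence defined over $\mathbb{Q}$. List the forms in order of increasing $i+j$, discard each one that depends linearly on its predecessors, and let $\Omega$ be the exterior product of the rest. A change of the $\mathbf{b}_l$, even over an extension of $\mathbb{K}$, acts on these forms by a unitriangular matrix and so leaves $\Omega$ unchanged. We may therefore choose the $\mathbf{b}_l$ separately at each place $v$.

If $v$ is finite, take $|\mathbf{b}_l|_v=|\mathbf{a}_l|_v^{-1}$. Then $c_{ij}^{(l)}$ has norm at most $|\mathbf{a}_l|_v^{d+d'-2i-2j}$. If $v$ is infinite, take $\mathbf{b}_l$ orthogonal to $\mathbf{a}_l$. The same bound then holds with an extra factor $2^{(d+d')/2}$. To see this, scale to $|\mathbf{a}_l|_v=1$ and apply Cauchy's estimate on $|\xi|=|\zeta|=1$, noting that $|G(\mathbf{x},\mathbf{y})|\leq|\mathbf{x}|^d|\mathbf{y}|^{d'}$ if the coefficients of $G$ have Euclidean norm $1$. Hadamard's inequality now gives
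\[
\hgt(\Omega)\leq\sum_{l=1}^n\sum_{(i,j)\in I}\left((d+d'-2i-2j)^+\hgt(\mathbf{a}_l)+\frac{d+d'}{2}\log 2\right).
\]
Since $n\leq h$, the lemma follows.
\end{proof}

\begin{lemma}\label{liouville}
Let $\alpha_l$ be a real root, and let $G$ have integer coefficients and index at least $k$ at $(\alpha_l,\alpha_l)$. Let $P,Q$ be solutions, put $t=t(P)$, $t'=t(Q)$, $u=u_l(P)$, $u'=u_l(Q)$, and assume $u,u'\geq 3$. Suppose that in the expansion \eqref{expand} at $(P,Q)$ we have $c_{ab}\neq 0$, while all coefficients below it vanish. Then there are integers $i\geq a$ and $j\geq b$ with $i+\rho j\geq k$ and
\[
(i-a)u+(j-b)u'\leq(d-2a)t+(d'-2b)t'+\log\|G\|+1.1(d+d'+1).
\]
\end{lemma}

\begin{proof}
The number $c_{ab}$ does not depend on $\mathbf{b},\mathbf{b}'$. These may be chosen in $\mathbb{Z}^2$, so $|c_{ab}|\geq 1$. Hence the coefficient $g_{ab}$ of $\xi^a\zeta^b$ in
\[
g(\xi,\zeta)=G\left(\frac{P}{|P|}+\xi|P|P^*,\ \frac{Q}{|Q|}+\zeta|Q|Q^*\right)
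\]
satisfies $|g_{ab}|\geq|P|^{2a-d}|Q|^{2b-d'}$.

The point $(\alpha_l,\alpha_l)$ has coordinates $(\xi_0,\zeta_0)$ with $|\xi_0|\leq e^{-u}<0.1$ and $|\zeta_0|\leq e^{-u'}<0.1$. Write
\[
g=\sum_{i+\rho j\geq k}e_{ij}(\xi-\xi_0)^i(\zeta-\zeta_0)^j.
\]
Since $\sum_i\binom{d}{i}^{-1}\leq 8/3$, the Cauchy--Schwarz inequality gives $|G(\mathbf{x},\mathbf{y})|\leq\frac83\|G\|\,|\mathbf{x}|^d|\mathbf{y}|^{d'}$. By Cauchy's estimate on $|\xi-\xi_0|=|\zeta-\zeta_0|=1$, we get $|e_{ij}|\leq\frac83\|G\|(3/2)^{d+d'}$. As $\sum_{i\leq d}\binom{i}{a}=\binom{d+1}{a+1}\leq 2^d$, it follows that
\[
|g_{ab}|\leq\tfrac83\,\|G\|\,3^{d+d'}\max e^{-(i-a)u-(j-b)u'},
\]
where the maximum is over $i\geq a$, $j\geq b$ with $i+\rho j\geq k$. Comparing the two bounds for $|g_{ab}|$ proves the lemma.
\end{proof}

\subsection{A form of Dyson's lemma}

In Dyson's lemma as used by Bombieri \cite{Bom}, the error term is proportional to $d'/d$. That form is too weak to compare two solutions that are only as far apart as Lemma \ref{gap} guarantees. In the next lemma the relative error is $1/\rho$. The idea of proving such statements by intersecting irreducible factors with each other and with their derivatives comes from the geometric proofs of Dyson's lemma; see Viola \cite{Vi} and Nakamaye \cite{Na}.

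\begin{lemma}\label{dyson}
Let $z_1,\ldots,z_M$, where $M\leq\rho$, be points of $\mathbb{P}^1(\mathbb{C})\times\mathbb{P}^1(\mathbb{C})$ with distinct first coordinates and distinct second coordinates. Suppose that $G\neq 0$ has bidegree $(d,d')$ and index at least $k_l$ at $z_l$, where $0\leq k_l\leq\min(d,\rho d')$. Then
\[
\left(1-\frac1\rho\right)\sum_lk_l^2\leq 2\rho dd'.
\]
\end{lemma}

\begin{proof}
Choose affine coordinates $x,y$ in which all the $z_l$ are finite. If two coprime polynomials have indices $\kappa,\kappa'$ at a point, then their intersection number there is at least
\begin{equation}\label{local}
\max\left(\kappa\kappa'/\rho,\ \min(\kappa,\kappa')\right).
\end{equation}
To see this, move the point to the origin. The substitution $y=z^\rho$ multiplies the intersection number by $\rho$ and produces curves of multiplicities $\kappa$ and $\kappa'$, which gives the first bound. The second holds because both polynomials lie in the ideal $(y,x^{\min(\kappa,\kappa')})$.

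Put $\gamma=(\rho-1)/\rho^2$ and consider the bilinear form
\[
\bigl\langle(a,b,(\kappa_l)),\,(a',b',(\kappa'_l))\bigr\rangle=ab'+a'b-\gamma\sum_l\kappa_l\kappa_l'.
\]
For a bihomogeneous polynomial $\Gamma$, let $[\Gamma]$ be the vector formed by its bidegree and its indices at the $z_l$. If $\Gamma$ and $\Gamma'$ are coprime, B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$ and \eqref{local} give $\langle[\Gamma],[\Gamma']\rangle\geq 0$.

Let $\Gamma$ be irreducible, with $[\Gamma]=(a,b,(\kappa_l))$ and $a,b\geq 1$. We claim that $\langle[\Gamma],[\Gamma]\rangle\geq 0$. The derivative $\partial\Gamma/\partial x$ is coprime to $\Gamma$ and has index at least $\kappa_l-1$ at $z_l$. The total intersection number of the two is at most $2ab-b$. If $\kappa_l\geq 2$, then by \eqref{local} the point $z_l$ contributes at least
\[
\max\left(\kappa_l(\kappa_l-1)/\rho,\ \kappa_l-1\right)\geq\gamma\kappa_l^2.
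\]
Here we use the first term if $\kappa_l\geq\rho$, and the second if $2\leq\kappa_l\leq\rho$, as $(\kappa-1)/\kappa^2$ decreases for $\kappa\geq 2$. The sum of $\gamma\kappa_l^2$ over the points with $\kappa_l\leq 1$ is at most $\gamma M\leq 1\leq b$. Hence $\gamma\sum_l\kappa_l^2\leq 2ab$, as claimed.

Now let $\mathbf{g}=(d,d',(k_l))$, and let $\Gamma$ be an irreducible factor of $G$. If both degrees of $\Gamma$ are positive, then $\langle\mathbf{g},[\Gamma]\rangle\geq\langle[G],[\Gamma]\rangle\geq 0$ by what we have proved. Otherwise $\Gamma$ has bidegree $(1,0)$ or $(0,1)$ and vanishes at no more than one $z_l$, with index $1$ or $\rho$ respectively. Again $\langle\mathbf{g},[\Gamma]\rangle\geq 0$, because $\gamma k_l\leq d'$ and $\gamma\rho k_l\leq d$. Summing over the factors, we get $\langle\mathbf{g},\mathbf{g}\rangle\geq\langle\mathbf{g},[G]\rangle\geq 0$, which is the assertion.
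\end{proof}

\section{Large Solutions}\label{large}

It is classical that Thue's method \cite{Thue} leaves room for only one sufficiently large exceptional approximation; see Davenport \cite{Dav}. We need this to hold already beyond the threshold $X$, which is at most $2\cdot 10^4h$ whatever the degree.

In the next two lemmata, $P$ and $Q$ are distinct solutions with $|P|\leq|Q|$, related to the same real root $\alpha_l$, and such that $\ell_l(P),\ell_l(Q)>0$. We use $t,t',u,u'$ as in Lemma \ref{liouville}, and put $\ell=\ell_l(P)$. By \eqref{rel},
\begin{equation}\label{uu}
u\geq 2t+(n-2)(t-h),\qquad u'\geq nt'-(n-2)h.
\end{equation}
The first lemma uses Thue's polynomials, which are linear in $\mathbf{y}$.

\begin{lemma}\label{thuelemma}
If $t'>\frac{13}{4}t$, then $t\leq 98h$.
\end{lemma}

\begin{proof}
Suppose that $t>98h$. Choose the integer $k\geq 4$ with $k-\frac34<t'/t\leq k+\frac14$, and put
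\[
E=(n-2)(k-2),\qquad E_1=(n-2)(k-1)+1,\qquad p=\lfloor E/4\rfloor.
\]
Apply Lemma \ref{siegel} with $d=(n-1)(k-1)-p$, $d'=1$ and $\rho=k$. Here $I=\{(i,0):0\leq i<k\}$ and $2(d+1)-nk=E-2p>0$. Also $d+1\leq 2E_1$ and
\[
\sum_{i<k}(d+1-2i)^+\leq\sum_{i<k}\bigl((n-1)(k-1)+1-2i\bigr)=kE_1.
\]
We obtain $G=A(\mathbf{x})y_1+B(\mathbf{x})y_2$ with
\begin{equation}\label{eta}
\eta:=\log\|G\|\leq\frac{1.7\,kE_1}{E-2p}\,h.
\end{equation}

The forms $A$ and $B$ are linearly independent. Otherwise $G$ would be a linear form in $\mathbf{y}$ times a form in $\mathbf{x}$, and the latter would vanish to order $k$ at $n-1$ or more roots, although $d<(n-1)k$. So $G(\mathbf{x},Q)\neq 0$ as a form in $\mathbf{x}$. Let $a$ be its order of vanishing at $P$.

The Jacobian of $A$ and $B$, divided by $d$, is a non-zero integral form $W$ with $\|W\|\leq(d+1)^2\|G\|^2$. If $a\geq 1$, then $W$ is divisible over $\mathbb{Z}$ by $\det(\mathbf{x},P)^{a-1}$, by Gauss's lemma. Looking at the first and last non-zero coefficients of $W$, we find $(|P|/\sqrt2)^{a-1}\leq\|W\|$. Hence, in all cases,
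\begin{equation}\label{order}
(a-1)(t-h)\leq 2\eta+2\log(d+1).
\end{equation}

Apply Lemma \ref{liouville} to the pair $(a,0)$, and put $c=1.1(d+2)$. If the resulting pair $(i,j)$ has $j\geq 1$, then $u'\leq dt+t'+\eta+c$. By \eqref{uu} and $t'>(k-\frac34)t$, this gives
\begin{equation}\label{case1}
\left(p+\tfrac12\right)t\leq\eta+c+(n-2)h.
\end{equation}
If $j=0$, then $i\geq\max(k,a)$, and so by \eqref{uu}
\[
(k-a)\bigl(2t+(n-2)(t-h)\bigr)\leq(d-2a)t+t'+\eta+c.
\]
By \eqref{order} and $t'\leq(k+\frac14)t$, this gives
\begin{equation}\label{case2}
\left(p+\tfrac34\right)t\leq(2n-3)\eta+c+(n-2)(k-1)h+2(n-2)\log(d+1).
\end{equation}
Since $k\geq 4$, $h\geq n\geq 3$ and $d+2\leq(n-1)k$, we have
\[
c\leq 1.5Eh,\qquad (n-2)(k-1)\leq 1.5E,\qquad \log(d+1)\leq\frac{nk}{4}\leq\frac{Eh}{2(n-2)}.
\]
Thus each of \eqref{case1} and \eqref{case2} implies
\begin{equation}\label{both}
\left(p+\tfrac34\right)t\leq(2n-3)\eta+4Eh.
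\end{equation}

Finally, we have $p+\frac34\geq E/4$, as well as
\[
(E-2p)\left(p+\tfrac34\right)\geq\tfrac18E(E+3),\qquad 6E(E+3)\geq(2n-3)kE_1.
\]
In the first displayed inequality the two sides differ by $f(3-f)/8$, where $f=E-4p\in\{0,1,2,3\}$. In the second they differ by
\[
(4\nu^2-\nu)(k-4)^2+(10\nu^2+9\nu-1)(k-4)+16\nu-4,\qquad\nu=n-2.
\]
So \eqref{eta} and \eqref{both} give $t\leq(1.7\cdot 8\cdot 6+16)h=97.6h$, a contradiction.
\end{proof}

For large $n$ we use an asymmetric choice of parameters, as in Bombieri's Thue--Siegel principle \cite{Bom}, together with Lemma \ref{dyson}.

\begin{lemma}\label{dysonapp}
If $n\geq 202$, then $\ell\leq 2\cdot 10^4h$.
\end{lemma}

\begin{proof}
Suppose that $\ell>2\cdot 10^4h$. By \eqref{rel}, $t\leq h+\ell/200$. Since $u\geq\ell$, it follows that
\begin{equation}\label{anchor}
t+12h\leq u/100.
\end{equation}
By Lemma \ref{gap}, $t'>t+\ell=u-t$. So \eqref{uu} and \eqref{anchor} give $u'\geq n(t'-h)\geq 0.99nu$. Put $\rho=\lceil 10u'/u\rceil$ and $v=u'/\rho$. Then
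\[
\rho\geq 9n,\qquad u/11\leq v\leq u/10.
\]
Let $\tau$ be a large multiple of $32$, and put
\[
k=\rho\tau,\qquad d=2k,\qquad d'=\left(n+\tfrac18\right)\tau/4.
\]
Then $|I|=\rho\tau(\tau+1)/2$ and $dd'=(n+\frac18)\rho\tau^2/2$. Hence
\[
\frac{(d+1)(d'+1)-n|I|}{|I|}\longrightarrow\frac18\qquad(\tau\to\infty).
\]
As $8\cdot 1.35=10.8$, Lemma \ref{siegel} provides, for large $\tau$, a polynomial $G$ with
\[
\log\|G\|+1.1(d+d'+1)\leq 12(d+d')h.
\]

Since $F(P)F(Q)\neq 0$, Lemma \ref{dyson} applies to the $n$ points $(\alpha_i,\alpha_i)$ together with $(P,Q)$. If $G$ had index at least $k/2$ at $(P,Q)$, we would get $(1-1/\rho)(n+\frac14)\leq n+\frac18$. This says that $\rho\leq 8n+2$, which is false. So the index at $(P,Q)$ is attained by a pair $(a,b)$ with $a+\rho b<k/2$. We apply Lemma \ref{liouville} to this pair. Since $u\geq v$ and $u'=\rho v$, we obtain
\[
\tfrac12kv\leq d(t+12h)+d'(t'+12h).
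\]
By \eqref{anchor}, the first term on the right is at most $0.22kv$. Since $t'>2\cdot 10^4h$, we have $(n+\frac18)(t'+12h)\leq 1.01n(t'-h)\leq 1.01u'$, so the second term is at most $0.26kv$. This is a contradiction.
\end{proof}

\begin{prop}\label{largecount}
There are at most $r$ large solutions if $n\geq 5$, and at most $2r$ if $n=3,4$.
\end{prop}

\begin{proof}
Consider the large solutions related to one real root, in order of increasing norm. If $n\geq 202$, then $X=2\cdot 10^4h$ and there is at most one, by Lemma \ref{dysonapp}.

If $n<202$, then $X=100(n-2)h$, and by \eqref{rel} each of them has $t>99h$. By Lemma \ref{gap} and \eqref{rel}, the value of $t$ grows by a factor of at least $1+0.98(n-2)$ from one to the next. This factor exceeds $13/4$ if $n\geq 5$, and its square exceeds $13/4$ if $n\geq 3$. So Lemma \ref{thuelemma} excludes a second solution when $n\geq 5$, and a third when $n=3,4$.
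\end{proof}

\section{The proofs of the upper bounds}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta=2(n-1)\epsilon\in(0,1)$. By \eqref{range}, $e^nm\leq\Delta^{1-\theta}$. Hence $h=\log H$ and
\[
h\geq w_0\geq\log(H/\Delta)+\theta\log\Delta\geq\theta h>0.
\]
Take $w=w_0$, so that there are no small solutions. By \eqref{S}, $S\leq(n-1)w$. Also $X/w\leq 2B_n/\theta=B_n/((n-1)\epsilon)$. Proposition \ref{mediumcount} and \eqref{philog} now bound the number of medium solutions by
\[
q+r\,\frac{\log(B_n/\epsilon)}{\log(n-1)}+6-\frac6n.
\]
Proposition \ref{largecount} completes the proof.
\end{proof}

\textbf{Remark.} If \eqref{akrange} holds, then squaring it shows that \eqref{range} holds with $2\epsilon$ in place of $\epsilon$. Put $y=1/(4(n-1)\epsilon)>1$. At $y=1$ the two bounds compare as follows.
\[
\begin{array}{c|c|c}
 & \text{the bound \eqref{akbound}} & \text{Theorem \ref{main}, at most}\\ \hline
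n=3 & 11r+4q & 9.65r+q+4\\
n=4 & 11r+4q & 7.9r+q+4.5\\
n\geq 5 & 9r+4q & 6.4r+q+6
\end{array}
\]
In each row the second bound is the smaller one for every signature. The derivatives of the bounds with respect to $y$ are $2(r+q)$ and $r/(y\log(n-1))$, so the same is true for all $y>1$.

\begin{proof}[Proof of Theorem \ref{general}]
Take $w=\max(w_0,n)\leq h$. By Lemmata \ref{BS} and \ref{smallcount}, there are $O(\mu)$ small solutions. By Proposition \ref{largecount}, there are at most $r+4$ large ones.

Since $\log(H/m)=w_0+n\leq 2w$, we have
\[
h\leq 3w+2\log m,\qquad n+\log^+(\Delta/m)\leq 3w.
\]
Thus $h/w\leq 6\Theta$ and $X/w=O(\Theta)$. By \eqref{philin} with $k=K-1$,
\[
\phi_{n-1}(X/w)\leq K-1+O\left(\frac{\Theta}{(n-1)^K}\right).
\]
Further,
\[
0\leq\frac{S}{n-1}=w_0+n+\frac n2\log\mu.
\]
This shows that both $S/n$ and $w-w_0$ are at most $(2+\mu)w$. By Proposition \ref{mediumcount}, the number of medium solutions is at most
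\[
q+Kr+O\left(1+\mu+\frac{r\,\Theta}{(n-1)^K}\right).
\]
This proves the first assertion. For \eqref{allm}, take $K=1+\lceil\log\Theta/\log(n-1)\rceil$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{exponent} and \ref{maximum}]
Let $0<\epsilon<\frac{1}{2(n-1)}$ and $m\leq\Delta|D|^{-\epsilon}$. Then $\mu\leq 1$ and $\Theta\leq 1/(2(n-1)\epsilon)$. So for every $K\geq 1$,
\[
N(F,m)\leq q+(K+1)r+O\left(1+\frac{r}{(n-1)^{K+1}\epsilon}\right).
\]
This gives the boundedness in Corollary \ref{exponent}, and the upper bound for $r=0$ in Corollary \ref{maximum}. For $r\geq 1$ we have $1/\epsilon<11r(n-1)^{K_0+1}$, so the error term is $O(1)$ when $K=K_0+2$. In the last case of Corollary \ref{maximum} it is $O(1)$ already when $K=K_0$. Also $K_0=\log(1/\epsilon)/\log(n-1)+O(1)$. The remaining assertions follow from Theorem \ref{lower}.
\end{proof}

\section{The proof of Theorem \ref{lower}}\label{examples}

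In this section the implied constants depend on $n$ only, unless indicated. We start from the familiar device of perturbing a product of rational linear forms and squares of linear forms. We choose the real roots so that each has $K+1$ very good convergents.

\subsection{The solutions}

Let $K\geq 0$ and $Z\geq 2$ be integers. Put $(x_{-1},y_{-1})=(1,0)$, $(x_0,y_0)=(0,1)$ and
\[
(x_{k+1},y_{k+1})=Zy_k^{n-2}(x_k,y_k)+(x_{k-1},y_{k-1})\qquad(k\geq 0).
\]
Let $Y=y_K$ and $\omega=x_K/y_K\in[0,\frac12]$. The fractions $x_k/y_k$ with $0\leq k\leq K$ are the convergents of $\omega$, and $Zy_k^{n-1}\leq y_{k+1}\leq 2Zy_k^{n-1}$. Hence
\begin{equation}\label{conv}
\left|\omega-\frac{x_k}{y_k}\right|\leq\frac{1}{Zy_k^n}\quad(0\leq k\leq K),\qquad \log Y\leq e_K\log(2Z),
\end{equation}
where $e_K=\sum_{0\leq k<K}(n-1)^k$. Our solutions will be the $q+(K+1)r$ pairwise non-proportional primitive vectors
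\begin{equation}\label{points}
P_{i,k}=(x_k+iy_k,\,y_k)\quad(1\leq i\leq r,\ 0\leq k\leq K),\qquad(-j,1)\quad(1\leq j\leq q).
\end{equation}

\subsection{The form}

Write $P_i=P_{i,K}$ and
\[
\Pi(x,y)=\prod_{i=1}^r\bigl(Yx-(x_K+iY)y\bigr),\qquad U(x,y)=Z\prod_{j=1}^q(x+jy)^2+y^{2q}.
\]

\begin{lemma}\label{R}
There is an integral form $R$ of degree $n$, irreducible modulo $2$, with $\|R\|\ll Y^r$ and $|R(P_i)|\ll Y^{2r}$ for $1\leq i\leq r$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be $\Pi$ with its $i$-th factor omitted, and let $\lambda_i$ be an integral linear form with $\lambda_i(P_i)=1$. The form $\Pi_i\lambda_i^{n-r+1}$ vanishes at $P_j$ for $j\neq i$, and takes a non-zero value $O(Y^{2r})$ at $P_i$. Start with any integral form of degree $n$ that is irreducible modulo $2$. By adding even multiples of the forms $\Pi_i\lambda_i^{n-r+1}$, we obtain $R_1$ with $|R_1(P_i)|\ll Y^{2r}$ for all $i$.

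Lagrange interpolation at the points $\omega+i$ gives a real form $R_2$ of degree $n$ with $R_2(P_i)=R_1(P_i)$ and $\|R_2\|\ll Y^{2r-n}\leq Y^r$. Then $R_1-R_2=\Pi V$ for a real form $V$. Choose $V'$ with even integer coefficients and $\|V-V'\|\leq 1$. The form $R=R_1-\Pi V'=R_2+\Pi(V-V')$ has the required properties.
\end{proof}

Let $A$ be a positive integer, to be fixed in terms of $n$, and put
\[
F=2AY^r\,\Pi U+R.
\]
This form is irreducible modulo $2$, hence irreducible. Also
\[
\frac{F(x,1)}{2AY^{2r}}=f(x)+f_1(x),\qquad f(x)=U(x,1)\prod_{i=1}^r(x-\omega-i),\qquad\|f_1\|\ll\frac1A.
\]

Let $c_j=\prod_{l\neq j}|l-j|^{-1}$, where $l$ runs from $1$ to $q$. As $Z\to\infty$, the polynomial $U(-j+c_jZ^{-1/2}\zeta,1)$ tends to $\zeta^2+1$, uniformly for bounded $\zeta$. Consider the $2q$ discs of radius $\frac12c_jZ^{-1/2}$ about the points $-j\pm\sqrt{-1}\,c_jZ^{-1/2}$, and the $r$ discs of radius $\frac14$ about the points $\omega+i$. For $Z\geq Z_0(n)$ these discs are disjoint, each contains exactly one zero of $f$, and $|f|\gg 1$ on their boundaries. Fix $A$ so large that $|f_1|<|f|$ there.

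By Rouch\'e's theorem, each disc contains exactly one root of $F(x,1)$. The roots in the discs with real centre are real, and the others are not. So $F$ has signature $(r,q)$. Conjugate roots are at distance $\asymp Z^{-1/2}$, all other pairs of roots are at distance $\asymp 1$, and the leading coefficient of $F$ is $\asymp ZY^{2r}$. Therefore $|D|\asymp(ZY^{2r})^{2n-2}Z^{-q}$, that is,
\begin{equation}\label{disc}
\Delta\asymp Y^{2r}Z^\kappa,\qquad\kappa=1-\frac{q}{2n-2}>0.
\end{equation}

We have $F(P_i)=R(P_i)$ and $\|F\|\ll ZY^{2r}$. By \eqref{conv} and the mean value theorem,
\[
|F(P_{i,k})|\ll y_k^n\left(\frac{|R(P_i)|}{Y^n}+\frac{\|F\|}{Zy_k^n}\right)\ll Y^{2r}.
\]
Since $U(-j,1)=1$, we also have $|F(-j,1)|\ll Y^{2r}$. So there is an integer $A'=A'(n)$ such that all the vectors \eqref{points} satisfy \eqref{thue} with $m=A'Y^{2r}$. For this $m$,
\begin{equation}\label{count}
N(F,m)\geq q+(K+1)r,\qquad \Delta/m\asymp Z^\kappa.
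\end{equation}

\subsection{Completing the proof}

For (i), fix $K$ and let $Z\to\infty$. Then $|D|\to\infty$. By \eqref{conv} and \eqref{disc},
\[
\log|D|\leq(2n-2)(2re_K+\kappa)\log Z+O_{n,K}(1).
\]
By \eqref{count}, condition \eqref{range} holds for large $Z$ provided that
\[
\epsilon<\frac{\kappa}{(2n-2)(2re_K+\kappa)}.
\]
If $K=0$ or $r=0$, the right side is $\frac{1}{2(n-1)}$. Otherwise $\frac34\leq\kappa\leq 1$ and $e_K\leq 2(n-1)^{K-1}-1$, so the right side is at least
\[
\frac{3}{32r(n-1)^K}>\frac{1}{11r(n-1)^K}.
\]
This proves (i).

For (ii), use \eqref{count} to fix $Z=Z(n,c)$ so that $m\leq c\Delta$ for every $K$, and let $K\to\infty$. Then $|D|\to\infty$. By \eqref{conv} and \eqref{disc},
\[
\log\log|D|\leq K\log(n-1)+O_{n,c}(1).
\]
Together with \eqref{count}, this proves (ii).\qed

\end{document}
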